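# Infinitely many 7-manifolds with two, and with three, 3-Sasakian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** By computer search, Chinburg, Escher and Ziller found one pair of diffeomorphic, non-isometric 3-Sasakian Eschenburg spaces. We give an explicit two-parameter family of such pairs, and a two-parameter family of homeomorphic, non-diffeomorphic pairs. We also construct infinitely many closed simply connected 7-manifolds that each carry three pairwise non-isometric 3-Sasakian metrics. No machine computation is used.

## 1. Introduction

For pairwise coprime positive integers $a,b,c$, let $E_{a,b,c}$ be the quotient of $SU(3)$ by the free circle action
$$g\mapsto \operatorname{diag}(z^a,z^b,z^c)\,g\,\operatorname{diag}(1,1,z^{-a-b-c}).$$
It carries a metric of positive sectional curvature [E] and a 3-Sasakian metric [BGM]. Its fourth cohomology group is cyclic of order $r=ab+bc+ca$.

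### Previous results

Boyer and Galicki [BG, Question 9.9] asked whether a manifold can admit more than one 3-Sasakian structure. Chinburg, Escher and Ziller [CEZ, Theorem A] showed that for $r\le10^7$ there is exactly one diffeomorphic, non-isometric pair among the $E_{a,b,c}$, namely $E_{2279,1603,384}$ and $E_{2528,939,799}$. Hepworth [H] computed the cohomology rings of the toric 3-Sasakian 7-manifolds of [BGMR], and raised the question of how many 3-Sasakian structures one manifold can carry.

Finitely many homeomorphic, non-diffeomorphic pairs of positively curved Aloff–Wallach and Eschenburg spaces were found in [KS1] and [CEZ, Theorem B]. Kreck and Stolz [KS2] used diffeomorphic Aloff–Wallach pairs to show that the moduli space of positively curved metrics can be disconnected. Later work includes numerical computations for small $r$ [Bu] and results on moduli spaces of nonnegatively curved metrics [Go].

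To my knowledge, no infinite family of diffeomorphic, non-isometric 3-Sasakian pairs was known, and no closed manifold was known to carry three non-isometric 3-Sasakian metrics.

### New results

Write $E(x,y)=E_{3x+6y,\;6x-2y,\;3y-2x}$.

**Theorem A.** *Let $x,j$ be positive integers with $x\equiv1\pmod 6$, $\gcd(x,7j)=1$ and $x>588j$. Put $y=x+294j$.*

1. *$E(x,y)$ and $E(y,x)$ are homeomorphic manifolds with $r=49xy$. Their 3-Sasakian metrics are not isometric.*
2. *They are diffeomorphic if and only if $j$ is even.*
3. *For even $j$, their positively curved Eschenburg metrics lie in different path components of the moduli space of metrics of positive scalar curvature.*
4. *Different pairs $(x,j)$ give non-homeomorphic manifolds. There is $\delta>0$ such that, for large $R$ and each parity of $j$, at least $\delta R$ pairs have $r\le R$.*

For example, $(x,j)=(1177,2)$ gives the diffeomorphic spaces $E_{14121,3532,2941}$ and $E_{12357,8236,1}$. The choice $(589,1)$ gives $E_{7065,1768,1471}$ and $E_{6183,4120,1}$, which are homeomorphic but not diffeomorphic.

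The $E_{a,b,c}$ are the members with $b_2=1$ of the family $M(v)$ of [BGMR], recalled in §2. With $b_2=2$ we obtain more than two metrics.

**Theorem B.** *Let $n>0$ and $n\equiv4\pmod{1020}$. The 3-Sasakian manifolds $M(v)$ defined by*
$$\begin{aligned}
v^{\rm I}&=\big((1,n-1),\ (-1,n-2),\ (-n,3),\ (-n-1,-3)\big),\\
v^{\rm II}&=\big((1,n-2),\ (-1,n-1),\ (-n,3),\ (-n-1,-3)\big),\\
v^{\rm III}&=\big((1,n-1),\ (-3,n),\ (2-n,1),\ (-n-1,-3)\big)
\end{aligned}$$
*are diffeomorphic and pairwise non-isometric. Consequently, there are infinitely many homotopy types of closed simply connected 7-manifolds carrying at least three non-isometric 3-Sasakian metrics.*

Theorem B follows from a criterion (Theorem 6) which shows, under a mild arithmetic condition, that the singularities of the orbifold $M(v)/Sp(1)$ determine the diffeomorphism type of $M(v)$.

## 2. Toric 3-Sasakian 7-manifolds

Let $v_1,\dots,v_k\in\mathbb Z^2$, $k\ge3$, be primitive, pairwise linearly independent vectors that generate $\mathbb Z^2$. They define a surjection $T^k\to T^2=\mathbb R^2/\mathbb Z^2$ whose kernel $K$ is a torus. Let $T^k$ act on $\mathbb H^k$ by left multiplication, and put
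$$M(v)=K\backslash\{u\in\mathbb H^k:\ |u|=1,\ \ \bar u_j\mathbf i u_j=\xi(v_j)\text{ for some linear }\xi:\mathbb R^2\to\operatorname{Im}\mathbb H\text{ and all }j\}.$$
We use the following facts from [BGM], [BGMR] and [H].

- $M(v)$ is a closed simply connected 3-Sasakian 7-manifold. Its locally free $Sp(1)$-action is right multiplication. For $k=3$ it is $E_{a,b,c}$, where $a,b,c$ are the numbers $|\det(v_i,v_j)|$.
- $T^2$ acts by automorphisms. The sets $\{u_j=0\}$ are disjoint connected 3-manifolds, and the normal space to the $j$-th is the $j$-th coordinate line $\mathbb H$. On $\{u_j=0\}$ the isotropy group is the circle tangent to $v_j$. Elsewhere the action is free.
- $H^2=\mathbb Z^{k-2}$, $H^3=0$, and $H^4$ is finite and generated by products of classes in $H^2$. Its order is the sum, over all trees on $\{1,\dots,k\}$, of the product of $|\det(v_i,v_j)|$ over the edges $ij$ [H, Theorem 1].

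The following lemma is standard.

**Lemma 1.** *If $M(v)$ and $M(v')$ are isometric, then an element of $GL_2(\mathbb Z)$ maps $\{\pm v_j\}$ onto $\{\pm v'_j\}$.*

*Proof.* Since $M(v)$ is simply connected and not a sphere, its cone is irreducible [Ga], and so has holonomy $Sp(2)$. The three Kähler forms therefore span the parallel 2-forms. Hence the compact group of 3-Sasakian automorphisms is determined by the metric.

A torus of automorphisms has a hyperkähler moment map, so its orbits in the cone are isotropic for all three forms. The tangent space of an orbit and its images under $I,J,K$ are then mutually orthogonal, so the torus has dimension at most 2. Thus $T^2$ is a maximal torus. By conjugacy of maximal tori, we may assume the isometry is equivariant up to an automorphism of $T^2$. It then matches the isotropy circles. ∎

## 3. Proof of Theorem A

### 3.1. Kruggel's classification

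For $E_{a,b,c}$ put $\sigma_1=a+b+c$, $\sigma_3=abc$ and $\nu=a^2+b^2+c^2$. Note that $\gcd(r,\sigma_3)=1$. Define
$$S_a=\sum_{k=1}^{a-1}\csc^2\frac{\pi kb}{a}\csc^2\frac{\pi kc}{a},\qquad
U_a=\frac1{2a}\sum_{\zeta^a=1,\ \zeta\ne1}\frac{|1-\zeta|^2}{|1-\zeta^b|^2\,|1-\zeta^c|^2}.$$
Let $T_a$ be $S_a$ with $\cot$ in place of $\csc$. The sums with subscripts $b,c$ are defined symmetrically.

Kruggel's formulas [Kr] for the Kreck–Stolz invariants are stated in [CEZ, §2]. For the parameters $(a,b,c\mid0,0,\sigma_1)$ his condition (C) holds for the first column, and the formulas read, modulo $\mathbb Z$,
$$s_2=\frac{\nu-1}{24r\sigma_3}+U_a+U_b+U_c,\qquad s_1=-\frac F{224},$$
where
$$F=\frac{\nu^2}{r\sigma_3}-1+\sum_{d=a,b,c}\frac{T_d+14S_d}{d}.\tag{1}$$

His classification theorem ([Kr]; [CEZ, §2]) says that two such spaces are orientation-preservingly homeomorphic if and only if they have the same $r$, the same $\sigma_3$ modulo $r$, the same $p_1=2\sigma_1^2$ modulo $r$, and the same $s_2$. They are orientation-preservingly diffeomorphic if and only if $s_1$ also agrees. Reversing orientation changes the signs of $\sigma_3\bmod r$, $s_1$ and $s_2$.

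Since $\sum_{k=1}^{d-1}\csc^2(\pi k/d)=(d^2-1)/3$, we have $T_d=S_d-\frac23(d^2-1)+d-1$. Therefore
$$F=\frac{\nu^2}{r\sigma_3}+2-\frac23\sigma_1+\sum_{d=a,b,c}\frac{15S_d-\frac13}{d}.\tag{2}$$

### 3.2. The family

The hypotheses of Theorem A imply the following conditions, which are symmetric in $x$ and $y$:
$$x\equiv y\equiv1\ (\mathrm{mod}\ 6),\qquad x\equiv y\ (\mathrm{mod}\ 7),\qquad \gcd(x,y)=1,\qquad \tfrac23<y/x<\tfrac32.\tag{3}$$
Put $A=x+2y$ and $B=3x-y$. The weights of $E(x,y)$ are
$$(a,b,c)=(3A,\,2B,\,A-B),\qquad A\equiv3,\quad B\equiv2,\quad c\equiv1\pmod6 .$$
They are positive. Since $A+2B=7x$, $3A-B=7y$ and $A\equiv3x\not\equiv0\pmod7$, we have $\gcd(A,B)=1$. Hence $a,b,c$ are pairwise coprime, and $12\mid\sigma_3$. Expanding gives
$$\sigma_1=7(x+y),\quad \nu=49(x^2+y^2),\quad r=49xy,\quad \sigma_3=-36x^3-6x^2y+114xy^2-36y^3.\tag{4}$$
The first three quantities are symmetric in $x,y$. For $y=x+294j$,
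$$\sigma_3(x,y)-\sigma_3(y,x)=120xy(y-x)=720\,j\,r.\tag{5}$$

### 3.3. The invariant $s_2$

Let $\mathbb Z_{(p)}$ denote the rationals with denominator prime to $p$.

**Lemma 2.** *Suppose $12\mid\sigma_3$, and let $p$ be a prime. Modulo $\mathbb Z_{(p)}$,*
$$s_2(E_{a,b,c})\equiv\begin{cases}(\sigma_3-\sigma_1)/(24r)&\text{if }p=2,3,\\ (\nu-1)/(24r\sigma_3)&\text{if }p\mid r,\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* If $p\nmid a$, then $U_a\in\mathbb Z_{(p)}$. Indeed, each $1-\zeta$ divides $a$ in the ring of algebraic integers, and for odd $a$ the equal terms for $\zeta$ and $\bar\zeta$ cancel the factor $\frac12$. This proves the lemma when $p\nmid\sigma_3$.

By symmetry we may now assume $p\mid a$. For $0\le t\le a$ one has the classical formula
$$g(t):=\frac1a\sum_{\zeta\neq1}\frac{\zeta^t}{|1-\zeta|^2}=\frac{a^2-1}{12a}-\frac t2+\frac{t^2}{2a}.$$
(Both sides have second difference $1/a$, and they agree at $t=0,a$.) The right side changes by an integer under $t\mapsto t+a$, so the formula holds modulo $\mathbb Z$ for all integers $t$.

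Choose positive integers $\beta,\kappa$ with $\beta b\equiv1$ and $\kappa c\equiv b\pmod a$. Then
$$|1-\zeta|^2/|1-\zeta^b|^2=\sum_{|i|<\beta}(\beta-|i|)\zeta^{bi}.$$
Hence, modulo $\mathbb Z$,
$$U_a=\frac\beta2g(0)+\sum_{i=1}^{\beta-1}(\beta-i)g(i\kappa)\equiv\frac{\beta^2(a^2-1)}{24a}-\frac{\kappa\beta(\beta^2-1)}{12}+\frac{\kappa^2\beta^2(\beta^2-1)}{24a}.$$
By the Chinese remainder theorem, we can take $\beta$ and $\kappa$ arbitrarily close $p$-adically to $1/b$ and $b/c$. So modulo $\mathbb Z_{(p)}$,
$$U_a\equiv\frac{(1-b^2-c^2)+ac(ac+2b^2-2)}{24ab^2c^2}.$$
The terms $U_b,U_c$ lie in $\mathbb Z_{(p)}$. Adding $(\nu-1)/(24rabc)$ and using $r=bc+a(b+c)$ gives
$$s_2\equiv\frac{abc+(b+c)(1-b^2-c^2)+rc(ac+2b^2-2)}{24\,r\,b^2c^2}.$$
Here $p\nmid rbc$, so $s_2\equiv0$ if $p\ge5$.

For $p=2,3$ we have $b^2\equiv c^2\equiv1$ modulo $24\mathbb Z_{(p)}$. Hence
$$s_2\equiv\frac{\sigma_3-\sigma_1+a(r+1)}{24r}.$$
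Finally, $a(r+1)\in24\mathbb Z_{(p)}$. For $p=3$ this holds because $3\mid a$. For $p=2$ it holds because $4\mid a$ and $r$ is odd. ∎

### 3.4. The invariant $s_1$

**Lemma 3.** *Under the conditions (3), the value of $F$ for $E(x,y)$ is*
$$F(x,y)=20(x-y)+\frac1{108}\Big(49(x^3+y^3)+14646(x+y)-13544-\frac{147}x-\frac{147}y\Big).$$

*Proof.* We use the classical residue method for Dedekind sums (cf. [Z]). Put
$$\Sigma(l,m,N,\varphi)=\sum_\theta\csc^2(l\theta)\csc^2(m\theta+\varphi),$$
summed over the nonzero $\theta\in\mathbb R/\pi\mathbb Z$ with $N\theta\equiv\varphi\pmod\pi$. We have
$$(a,b)\equiv(3B,2B)\pmod c,\qquad b\equiv-(A+2)c\pmod a,\qquad a\equiv(B+3)c\pmod b.$$
Reindex the sums accordingly, and split $S_a$ and $S_b$ by the values of $A\theta$ and $B\theta$. This gives
$$\begin{aligned}S_c&=\Sigma(2,3,c,0),\\ S_a&=\Sigma(1,2,A,0)+2\,\Sigma(1,2,A,\pi/3),\\ S_b&=\Sigma(1,3,B,0)+\Sigma(1,3,B,\pi/2).\end{aligned}$$

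The function $\csc^2(l\theta)\csc^2(m\theta+\varphi)\,N\cot(N\theta-\varphi)$ has period $\pi$ and decays as $|\operatorname{Im}\theta|\to\infty$, so its residues sum to zero. Thus $\Sigma$ is minus the sum of its residues at the poles of the cosecant factors.

When $\varphi=0$, the residue at $0$ is
$$\frac{3l^4+5l^2m^2+3m^4-5(l^2+m^2)N^2-N^4}{45\,l^2m^2}.$$
This follows from $z^2\csc^2z=1+\frac{z^2}3+\frac{z^4}{15}+\cdots$ and $z\cot z=1-\frac{z^2}3-\frac{z^4}{45}+\cdots$. At each other pole in our five cases, only one factor $\csc^2(k\theta+\psi)$ is singular. The residue there is $k^{-2}$ times the derivative of the product of the other two factors. Using $A\equiv3$, $B\equiv2$, $c\equiv1\pmod 6$, we find:

| $(l,m,N,\varphi)$ | residue at $0$ | other residues |
|---|---|---|
| $(2,3,c,0)$ | $(471-65c^2-c^4)/1620$ | $-c^2/4$ at $\frac\pi2$; $\ 16(c-c^2)/81$ at each of $\pm\frac\pi3$ |
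| $(1,2,A,0)$ | $(71-25A^2-A^4)/180$ | $-A^2/4$ at $\frac\pi2$ |
| $(1,2,A,\frac\pi3)$ | $16(A-A^2)/9$ | $(2A-4A^2)/9$ at $\frac\pi3$; $\ 6A-4A^2$ at $-\frac\pi6$ |
| $(1,3,B,0)$ | $(291-50B^2-B^4)/405$ | $(8B-16B^2)/81$ at each of $\pm\frac\pi3$ |
| $(1,3,B,\frac\pi2)$ | $-B^2$ | $-B^2/9$ at $\frac\pi2$; $\ (24B-16B^2)/9$ at each of $\pm\frac\pi6$ |

Therefore
$$\begin{aligned}180\,S_a&=A^4+2310A^2-2880A-71,\\ 405\,S_b&=B^4+2100B^2-2240B-291,\\ 1620\,S_c&=c^4+1110c^2-640c-471.\end{aligned}$$
The sum in (2) thus equals
$$\frac{3A^3+2B^3+c^3+6930A+4200B+1110c-13760}{108}-\frac{25}{12A}-\frac{50}{9B}-\frac{169}{36c}.$$
Partial fractions give
$$\frac{\nu^2}{r\sigma_3}=\frac{49(x^2+y^2)^2}{6xyABc}=\frac{25}{12A}+\frac{50}{9B}+\frac{169}{36c}-\frac{49}{36x}-\frac{49}{36y}.$$
Finally,
$$3A^3+2B^3+c^3=49(x^3+y^3),\qquad 6930A+4200B+1110c=17310x+12990y.$$
Substituting in (2) proves the lemma. ∎

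### 3.5. Proof of parts 1, 2 and 4

By (4) and (5), the two spaces have the same $r$, the same $p_1$, and the same $\sigma_3$ modulo $r$. By (5) and Lemma 2, the difference of their $s_2$-invariants lies in every $\mathbb Z_{(p)}$, hence in $\mathbb Z$. So they are homeomorphic. Their products $\sigma_3=abc$ differ, so by Lemma 1 their 3-Sasakian metrics are not isometric. This proves part 1.

No homeomorphism between them reverses orientation, since $\sigma_3$ is a unit modulo $r>2$. By Lemma 3,
$$s_1(E(x,y))-s_1(E(y,x))=\frac{40(y-x)}{224}=\frac{105\,j}2.$$
This is an integer exactly when $j$ is even, which proves part 2.

For part 4, the homeomorphism type determines $xy$. By (4), $p_1$ determines $(x+y)^2$ modulo $xy$, and $\pm\sigma_3$ determines $\pm(x+y)^3$ modulo $xy$. Since $x+y$ is a unit modulo $xy$ and $0<x+y<xy/2$, the number $x+y$ is determined, and hence so is $(x,j)$.

For the count, take $x\equiv1\pmod{42}$, fix the parity of $j$, and require $588j<x\le\sqrt R/9$. Then $r\le R$. The number of such pairs is of order $R$, and by the usual Möbius inversion a positive proportion of them are coprime. ∎

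### 3.6. Proof of part 3

Let $M$ be a closed simply connected spin 7-manifold with $H^4(M;\mathbb R)=0$. The invariant $s(M,g)$ of [KS2] is a combination of eta invariants and a Chern–Simons term, and its definition applies to any metric without harmonic spinors. By the Atiyah–Patodi–Singer theorem it is constant along paths of such metrics, and
$$s(M,g)=\operatorname{ind}D_W+\frac{\operatorname{sign}W}{224}-\frac{p_1^2[W]}{896}\tag{6}$$
for any spin coboundary $W$ with a metric extending $g$ as a product near the boundary. The number $|s|$ is constant on path components of the moduli space of positive scalar curvature metrics [KS2].

If $W$ has isolated singularities $\mathbb C^4/\Gamma$ with $\Gamma\subset SU(4)$, the Dirac and signature theorems acquire their usual fixed point terms [Do, Ka]. For each singularity one must then subtract from the right side of (6) the quantity
$$\frac1{|\Gamma|}\sum_{\gamma\ne1}\Big(\frac1{\det(1-\gamma)}+\frac1{224}\prod_{i=1}^4\cot\frac{\theta_i(\gamma)}2\Big),\tag{7}$$
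where the $\theta_i(\gamma)$ are the rotation angles of $\gamma$.

**Lemma 4.** *The Eschenburg metric on $E_{a,b,c}$ has $|s|=|F|/224$.*

*Proof.* Let $SU(2)\subset SU(3)$ be the stabilizer of the first basis vector. Then
$$SU(3)\times_{SU(2)}D^4=\{(z,w)\in\mathbb C^3\times\mathbb C^3:\ |z|=1,\ w\perp z,\ |w|\le1\}.$$
The boundary is $SU(3)$, with $z,w$ the first two columns. Our circle action extends, with weights $(a,b,c)$ on both $z$ and $w$. Let $W$ be the quotient.

Then $W$ is the disc bundle of a complex rank two orbibundle $V$ over $P=\mathbb{CP}^2(a,b,c)$, with
$$V\oplus\mathbb C\cong\mathcal O(a)\oplus\mathcal O(b)\oplus\mathcal O(c)\cong TP\oplus\mathbb C.$$
For $h=c_1(\mathcal O(1))$ we have $h^2[P]=1/\sigma_3$, $e(V)=rh^2$ and $p_1(W)=2\nu h^2$. The Thom isomorphism gives $\operatorname{sign}W=1$ and $p_1^2[W]=4\nu^2/(r\sigma_3)$.

The bundle $TP\oplus\bar V$ gives $W$ an $SU(4)$-structure, and so a spin structure. The singularities are isolated. The local group $\mathbb Z/a$ acts with weights $(b,c,-b,-c)$, so (7) equals $(14S_a+T_a)/(224a)$, and similarly for $b$ and $c$. By (1), $s=\operatorname{ind}D_W-F/224$.

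Give $SU(3)$ a bi-invariant metric. Give $D^4$ an $O(4)$-invariant metric of nonnegative curvature that is a product near its boundary. By O'Neill's formula, $W$ inherits nonnegative curvature. The metric on $\partial W$ descends from a Cheeger deformation of the bi-invariant metric along $SU(2)$, and Eschenburg's metric descends from one along $U(2)$. Undoing these deformations joins the two metrics by a path of nonnegatively curved metrics.

None of these metrics is flat, so each has nonnegative scalar curvature that is positive somewhere. By the Lichnerowicz formula, there are no harmonic spinors along the path, and $\operatorname{ind}D_W=0$. ∎

By Lemma 3, $F(x,y)$ and $F(y,x)$ are positive and distinct. This proves part 3 and completes the proof of Theorem A. ∎

## 4. A diffeomorphism criterion for $b_2=2$

For $v=(v_1,\dots,v_4)$ as in §2, put
$$w_j=\sum_{i\le j}v_i-\sum_{i>j}v_i\quad(0\le j\le4),\qquad m_j=\frac{w_{j-1}+w_j}2\quad(1\le j\le4).$$
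Call $v$ *admissible* if $\det(v_i,v_j)>0$ for all $i<j$ and every $w_j$ is primitive.

The points $\pm w_j$ are then the vertices of a convex octagon (compare the isotropy data in [CS]). Its $j$-th *edge* $[w_{j-1},w_j]$ has endpoints $m_j\pm v_j$. Put
$$D_j=\det(m_j,v_j)=\sum_i|\det(v_i,v_j)|,$$
$$\Gamma_j=\{(e^{2\pi\mathbf i\varphi},e^{2\pi\mathbf i\theta}):\ \theta m_j+\varphi v_j\in\mathbb Z^2\}\subset Sp(1)\times Sp(1)=Spin(4).$$
Since $v_j$ is primitive, $\Gamma_j$ projects isomorphically onto a cyclic group of order $D_j$ in the second factor. Its conjugacy class depends only on the $GL_2(\mathbb Z)$-class of the unoriented edge, because replacing $v_j$ by $-v_j$ conjugates $\Gamma_j$ by $(\mathbf j,1)$.

**Lemma 5.** *For admissible $v$, the quotient $O=M(v)/Sp(1)$ is a spin orbifold, and $M(v)$ is the unit sphere bundle of the half-spinor bundle $S^+$ associated with the second factor of $Spin(4)$. Away from four points, $O$ is a manifold. At these points it is modelled, as a spin orbifold, on $\mathbb H/\Gamma_j$.*

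*Proof.* The element $-1\in Sp(1)$ acts as $w_0/2\in T^2$, which is nontrivial. So it fixes only points with some $u_j=0$, and there $\xi$ has rank one. If $q\ne\pm1$ fixes $[u]$, then $q$ commutes with the image of $\xi$, so again $\xi$ has rank one. To find the stabilizers we may therefore move $u$ along its orbit and assume that $\xi=\eta\,\mathbf i$, with $\eta$ a real linear form, and that $q=e^{2\pi\mathbf i\theta}$.

Put $\epsilon_i=\operatorname{sign}\eta(v_i)$. Then $u_i\in\mathbb C$, $u_i\in\mathbb C\mathbf j$ or $u_i=0$ according as $\epsilon_i=1$, $-1$ or $0$. So $q$ acts on $[u]$ as the element $\theta\sum\epsilon_iv_i$ of $T^2$. The sequence $(\epsilon_i)$ changes sign at most once. If no $\epsilon_i$ vanishes, then $\sum\epsilon_iv_i$ is some $\pm w_j$. This vector is primitive, so the stabilizer is trivial.

Suppose $\epsilon_j=0$. Multiplying $u$ on the right by $\mathbf j$ if necessary, we have $\sum\epsilon_iv_i=m_j$. Then $q$ fixes $[u]$ exactly when $\theta m_j+\varphi v_j\in\mathbb Z^2$ for some $\varphi$. After correcting by the corresponding element of $K$, it acts on the $j$-th coordinate by
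$$h\mapsto e^{-2\pi\mathbf i\varphi}\,h\,e^{2\pi\mathbf i\theta}.$$
The connected 3-manifold $\{u_j=0\}$ is a single $Sp(1)$-orbit, so this is the slice representation. It is free away from $0$: if $\varphi\equiv\pm\theta$, then $\theta(m_j\pm v_j)\in\mathbb Z^2$, and hence $\theta\in\mathbb Z$.

Orient $O$ by its quaternionic structure. Then $M(v)/\{\pm1\}\to O$ is the Konishi bundle, that is, the oriented orthonormal frame bundle of $\Lambda^2_+O$ [BG]. Its lift $M(v)$ to an $Sp(1)$-bundle defines a spin structure with $S^+=M(v)\times_{Sp(1)}\mathbb H$. On the slice, the quaternionic structure is right multiplication, which gives the stated local model. ∎

**Theorem 6.** *Let $v,v'$ be admissible. Suppose their four edges can be matched, in any order, so that corresponding edges are $GL_2(\mathbb Z)$-equivalent. Suppose also that no odd prime divides two of the $D_j$, that two of the $D_j$ are odd, and that the other two are divisible by $4$. Then $M=M(v)$ and $M'=M(v')$ are diffeomorphic.*

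We use the following case of [K1, Theorem 6]; see also [K2, Theorem 4].

**Kreck's theorem.** *Let $M,M'$ be closed simply connected spin 7-manifolds with $H_2\cong\mathbb Z^2$, and with $H^4$ finite and generated by products. Let $W$ be a spin bordism between them, with classes $z_1,z_2\in H^2(W)$ restricting to bases of $H^2(M)$ and $H^2(M')$. Suppose that $\operatorname{sign}W=0$ and that $\alpha\cdot\beta=0$ for all $\alpha,\beta\in\{p_1,z_1^2,z_1z_2,z_2^2\}$. Then $M$ and $M'$ are diffeomorphic.*

Here $\alpha\cdot\beta$ is computed by lifting to $H^4(W,\partial W;\mathbb Q)$. The cited statements also ask for an isomorphism $H^4(M)\cong H^4(M')$ compatible with the surjections from $H^4(\mathcal B)$, where $\mathcal B=(\mathbb{CP}^\infty)^2\times BSpin$. This is automatic. The vanishing of the numbers $\alpha\cdot\beta$ implies that the two linking forms pull back to the same form on $H^4(\mathcal B)$, and its radical is the kernel of both surjections.

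*Proof of Theorem 6.* Orbifold disc bundles have been used before to study 7-manifolds, for example in [Gt]. Here we glue two of them along their singularities, so that no local contribution has to be computed.

**Step 1: the lattices.** Let $X$ be $O$ with small open cones around the four singular points removed. Removing submanifolds of codimension four changes neither $\pi_1$ nor $H^2$, and $M$ is an $S^3$-bundle over $X$ away from the singular orbits. Hence $X$ is simply connected and
$$\Lambda:=H^2(X)\cong H^2(M)\cong\mathbb Z^2.$$
Let $Q$ be the rational intersection form on $\Lambda\subset H^2(O;\mathbb Q)$. The orbifold $O$ is anti-self-dual with positive scalar curvature [BG], so $Q$ is negative definite by Bochner's formula.

Put $G=H^2(\partial X)=\bigoplus\mathbb Z/D_j$. There is an exact sequence
$$0\to H^2(X,\partial X)\to\Lambda\xrightarrow{\ \rho\ }G\to0.$$
By Lefschetz duality, $\ker\rho$ is the $Q$-dual lattice of $\Lambda$. Hence $Q$ takes values in $|G|^{-1}\mathbb Z$, and $\det Q=1/|G|$. Modulo $\mathbb Z$, $Q$ induces the linking form of $\partial X$, up to a fixed sign. This form is nonsingular, and the four summands of $G$ are orthogonal.

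Define $X',\Lambda',Q',\rho'$ in the same way. By Lemma 5 and the hypothesis, we can identify the removed cones of $O$ and $O'$ as spin orbifolds. So $\rho'$ also maps to $G$, and $X\cup(-X')$ is a closed spin 4-manifold. Its intersection form is even, so
$$\rho(z)=\rho'(z')\ \Longrightarrow\ Q(z,z)-Q'(z',z')\in2\mathbb Z.\tag{8}$$
By continuity, the same holds over the $p$-adic integers $\mathbb Z_p$.

**Step 2: approximate isometries.** We claim that for every integer $C>0$ there is a group isomorphism $\Phi:\Lambda\to\Lambda'$ such that
$$\rho'\Phi=\rho,\qquad Q'(\Phi z,\Phi\tilde z)-Q(z,\tilde z)\in C\mathbb Z\quad\text{for all }z,\tilde z\in\Lambda.\tag{9}$$
We first construct isometries $\Phi_p:\Lambda\otimes\mathbb Z_p\to\Lambda'\otimes\mathbb Z_p$ commuting with the maps to the $p$-part $G_p$ of $G$. This is a case of Nikulin's local theory [N], but we give a direct proof.

Let $p$ be odd. Then $G_p$ is cyclic, say of order $p^t$. If $t>0$, lift a generator to $f$ and $f'$ in the two lattices. Then $Q(f,f)\in p^{-t}\mathbb Z_p^\times$, and $Q(f,f)/Q'(f',f')\in1+p^t\mathbb Z_p$. Multiplying $f'$ by the square root of this ratio that lies in $1+p^t\mathbb Z_p$, we may assume $Q(f,f)=Q'(f',f')$.

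Since all values of the forms lie in $p^{-t}\mathbb Z_p$, the vectors $f,f'$ split off orthogonally. Let $U,U'$ be their orthogonal complements; if $t=0$, let $U,U'$ be the whole lattices. They map to zero in $G_p$, so they are integral. Comparing determinants shows that they are unimodular, with the same rank and the same determinant up to squares of units. Hence they are isometric, which gives $\Phi_p$. Since $U$ is nonzero and diagonalizable, we can also change the sign of $\det\Phi_p$ by a reflection of $U$.

Let $p=2$. Then $G_2=\mathbb Z/2^{t_1}\oplus\mathbb Z/2^{t_2}$ is an orthogonal sum with $t_i\ge2$. Lifts $f_1,f_2$ of the generators form a basis, with $Q(f_i,f_i)\in2^{-t_i}\mathbb Z_2^\times$ and $Q(f_1,f_2)\in\mathbb Z_2$. Adding a multiple of $2^{t_1}f_1$ to $f_2$ makes this basis orthogonal without changing its image in $G_2$. Choose $f_1',f_2'$ in the same way. By (8),
$$Q(f_i,f_i)/Q'(f'_i,f'_i)\in1+2^{t_i+1}\mathbb Z_2.$$
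Since $t_i\ge2$, this ratio is the square of some $\mu_i\in1+2^{t_i}\mathbb Z_2$. Put $\Phi_2(f_i)=\mu_if_i'$.

Now choose integral bases of $\Lambda$ and $\Lambda'$. Since $\det Q=\det Q'$, each $\det\Phi_p$ is $\pm1$. Choose the bases so that $\det\Phi_2=1$, and use the reflections to arrange $\det\Phi_p=1$ for all odd $p$. Put $N=C|G|$. The map $SL_2(\mathbb Z)\to SL_2(\mathbb Z/N)$ is onto, so some $\Phi\in SL_2(\mathbb Z)$ is congruent to $\Phi_p$ modulo $N\mathbb Z_p$ for every $p\mid N$. It satisfies (9).

**Step 3: a bordism.** Let $Y$ be the disc bundle of $S^+$ over $O$, so that $\partial Y=M$. It has four isolated singularities, with links $S^7/\Gamma_j$. Its tangent bundle is the pullback of $TO\oplus S^+$. This has the simply connected structure group $Spin(4)$, and hence a canonical spin structure.

Remove small open cones around the singular points to obtain $Y_0$. The new boundary components of $Y_0$ and $Y_0'$ are identified as spin manifolds. So
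$$W=Y_0\cup(-Y_0')$$
is a smooth spin bordism between $M$ and $M'$.

The codimension argument of Step 1 gives $H^2(Y_0)\cong\Lambda\cong H^2(M)$. Restriction to the links is $\rho$, because $S^3/\Gamma_j\subset S^7/\Gamma_j$ induces an isomorphism on $H^2$. Fix a basis $e_1,e_2$ of $\Lambda$. By (9) and the Mayer–Vietoris sequence, $e_i$ and $\Phi e_i$ glue to a class $z_i\in H^2(W)$. Put $Q_{ij}=Q(e_i,e_j)$ and $Q'_{ij}=Q'(\Phi e_i,\Phi e_j)$.

Let $\varepsilon=e(S^+)[O]$ and $\tau=p_1(TO\oplus S^+)[O]$. Both are universal linear combinations of $e(TO)[O]$ and $p_1(TO)[O]$. By the orbifold Gauss–Bonnet and signature theorems [Ka], they depend only on $\chi(O)=4$, $\operatorname{sign}O=-2$ and the $\Gamma_j$. So they are the same for $O'$. Also $\varepsilon\ne0$ by the rational Gysin sequence, since $H^4(M;\mathbb Q)=0$.

A class $\alpha\in H^4(Y;\mathbb Q)$ lifts to $\alpha[O]/\varepsilon$ times the Thom class, whose square is $\varepsilon$. The links are rational homology spheres, so on $W$
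$$\alpha\cdot\beta=\frac{\alpha[O]\,\beta[O]-\alpha[O']\,\beta[O']}{\varepsilon}.$$
Consequently $\operatorname{sign}W=0$, and
$$p_1\cdot p_1=0,\qquad p_1\cdot z_iz_j=\frac{\tau(Q_{ij}-Q'_{ij})}\varepsilon,\qquad z_iz_j\cdot z_kz_l=\frac{Q_{ij}Q_{kl}-Q'_{ij}Q'_{kl}}\varepsilon.\tag{10}$$

**Step 4: removing the characteristic numbers.** In $H^8(\mathcal B;\mathbb Q)$, the ten pairwise products of $p_1,z_1^2,z_1z_2,z_2^2$ satisfy only one linear relation, namely $(z_1^2)(z_2^2)=(z_1z_2)^2$. The numbers (10) respect it, because $\det Q=\det Q'$. So they define a linear functional $\lambda$ on $H^8(\mathcal B;\mathbb Q)$, once we put $\lambda(p_2)=0$.

By (9), the values of $\lambda$ on monomials lie in $(C/d)\mathbb Z$, for an integer $d$ independent of $C$ and $\Phi$. By Thom's theorem, the image of
$$\Omega_8^{Spin}\big((\mathbb{CP}^\infty)^2\big)\to H_8(\mathcal B;\mathbb Q)$$
is a lattice of full rank. If $C$ is sufficiently divisible, $\lambda$ is therefore represented by a closed spin 8-manifold $Z$ with two classes in $H^2(Z)$. Its signature is zero, since $p_1^2[Z]=p_2[Z]=0$.

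The bordism $W\sqcup(-Z)$, made connected by connected sums, satisfies the hypotheses of Kreck's theorem. ∎

## 5. Proof of Theorem B

**Admissibility.** All the vectors $v_j$ are primitive, since $n\equiv1\pmod3$. The determinants $\det(v_i,v_j)$ are as follows, and all are positive for $n\ge4$.

| | 12 | 13 | 14 | 23 | 24 | 34 |
|---|---|---|---|---|---|---|
| I | $2n-3$ | $n^2-n+3$ | $n^2-4$ | $n^2-2n-3$ | $n^2-n+1$ | $6n+3$ |
| II | $2n-3$ | $n^2-2n+3$ | $n^2-n-5$ | $n^2-n-3$ | $n^2+2$ | $6n+3$ |
| III | $4n-3$ | $n^2-3n+3$ | $n^2-4$ | $n^2-2n-3$ | $n^2+n+9$ | $4n-5$ |

In case I,
$$D_1=2n^2+n-4,\quad D_2=2n^2-n-5,\quad D_3=2n^2+3n+3,\quad D_4=2n^2+5n.$$
In cases II and III the same numbers occur, in the orders $(D_2,D_1,D_3,D_4)$ and $(D_1,D_3,D_2,D_4)$.

Suppose an odd prime $p$ divides two of them. Then it divides their difference, which determines $n$ modulo $p$:

| pair | 1,2 | 1,3 | 1,4 | 2,3 | 2,4 | 3,4 |
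|---|---|---|---|---|---|---|
| $p$ divides | $2n+1$ | $2n+7$ | $n+1$ | $n+2$ | $6n+5$ | $2n-3$ |
| so, mod $p$ | $D_1\equiv-4$ | $D_1\equiv17$ | $D_1\equiv-3$ | $D_2\equiv5$ | $9D_4\equiv-25$ | $D_4\equiv12$ |

Hence $p\in\{3,5,17\}$. But
$$(D_1,D_2,D_3,D_4)\equiv(32,23,47,52)\pmod{4\cdot3\cdot5\cdot17},$$
so there is no such $p$. This congruence also shows that $D_2,D_3$ are odd and that $4$ divides $D_1$ and $D_4$. In particular, no prime divides all six determinants in a row of the first table, so the $v_j$ generate $\mathbb Z^2$.

The vertices in case I are
$$w_0=(2n+1,\,3-2n),\quad w_1=(2n+3,\,1),\quad w_2=(2n+1,\,2n-3),\quad w_3=(1,\,2n+3),$$
and $w_4=-w_0$. Case II differs only in having $w_1=(2n+3,-1)$. Case III differs only in having $w_2=(2n-3,2n+1)$. All these vectors are primitive, so the three quadruples are admissible.

**Diffeomorphisms.** The reflection in the first coordinate axis interchanges $w_0$ and $w_2$, and carries edges 1, 2 of I to edges 2, 1 of II. The reflection in the diagonal interchanges $w_1$ and $w_3$, and carries edges 2, 3 of I to edges 3, 2 of III. In each case the other two edges are unchanged. (These moves are lattice versions of the recutting of polygons studied by Adler and by Arnold, Fuchs and Tabachnikov.) By Theorem 6, the three manifolds are diffeomorphic.

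**Non-isometry.** Label the four lines $\mathbb Rv_j$ by the numbers $\sum_i|\det(v_i,v_j)|$. By Lemma 1, the cyclic order of these labels, up to reversal, is an isometry invariant. The four labels are distinct. The label opposite $D_4$ is $D_2$ in case I, $D_1$ in case II and $D_3$ in case III. So the three metrics are pairwise non-isometric.

Finally, Hepworth's formula gives $|H^4|\ge2n-3$, so infinitely many homotopy types occur. ∎

**Remark.** We do not determine whether the number of 3-Sasakian metrics on a closed 7-manifold can be arbitrarily large. Step 4 uses $b_2=2$. In higher rank, all $2\times2$ minors of $(Q_{ij})$ and $(Q'_{ij})$ would have to agree exactly, which reflects the Massey products found in [FIM].
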